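\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\intr}{\operatorname{int}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\cat}{{}^\frown}
\newcommand{\rest}{\mathord{\upharpoonright}}

\begin{document}
\title[The Isbell topology and the Menger property]{For which separable metrizable spaces is the Isbell topology a group topology?}
\author{Claude}
\date{Autonomous unpublished manuscript}

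\begin{abstract}
It is proved that a metrizable space $X$ has a Menger remainder whenever the Isbell topology on $C(X,\R)$ is a group topology. For separable $X$ the converse is shown to be independent of ZFC. It holds in the Miller model, where the Menger property of the remainder therefore characterizes the group property, and it fails under the continuum hypothesis. It holds in ZFC if the remainder of $X$ in some metrizable compactification contains no Cantor set. For zero-dimensional separable metrizable spaces the same results are obtained for the continuity of translations. In the Miller model and under the continuum hypothesis, some subspace of the Cantor set has an Isbell topology that is a vector topology but is not locally convex.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Isbell}, Isbell used the \emph{compact families} on a space $X$, that is, the Scott open subsets of its lattice of open sets, to topologize spaces of continuous maps. We write $C_\kappa(X,\R)$ for the real-valued continuous functions on $X$ with this topology. If $X$ is \emph{consonant} \cite{DGL}, for instance Polish, then the Isbell topology is the compact-open topology. In general it is finer, and it need not be compatible with the addition.

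Dolecki and Mynard \cite{DM} asked when $C_\kappa(X,\R)$ is a topological group. They split the question into the continuity of the addition at the zero function and the continuity of translations, and characterized the former by a condition called \emph{infraconsonance}. With Jordan, they showed that infraconsonance is equivalent to the group property itself \cite{DJM}. It is also equivalent to the joint continuity of intersection for the Scott topology \cite{DM}. Consonant spaces are infraconsonant and the Arens space is not. A completely regular infraconsonant space that is not consonant was found by Jordan, as reported in \cite{JM}.

Infraconsonance quantifies over all compact families, and it is difficult to decide for a given space. Consonance is better understood, especially for separable metrizable spaces. A coanalytic one is consonant only if it is Polish \cite{Bouziad}, and Jordan \cite{Jordan20} characterized consonance by a game played on the remainder of a compactification. To our knowledge, no comparable description of the group property has been available.

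We show that the relevant condition is a classical one. A space is \emph{Menger} if from every sequence of open covers one can select finite subfamilies that together form a cover. A space is \emph{Menger at infinity} \cite{AB} if its remainder in some, equivalently every, compactification is Menger. Consider the following statement.
\begin{quote}
(M) \emph{For every separable metrizable space $X$, the space $C_\kappa(X,\R)$ is a topological group if and only if $X$ is Menger at infinity.}
\end{quote}
We prove that
\begin{enumerate}
\item the ``only if'' part of (M) holds in ZFC, even for all spaces of countable type (Theorem \ref{th:nec});
\item the ``if'' part holds in ZFC for spaces having a metrizable compactification whose remainder contains no Cantor set (Theorem \ref{th:thin});
\item (M) is true in the Miller model (Theorem \ref{th:main}) and false under the continuum hypothesis CH (Example \ref{ex:CH}).
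\end{enumerate}
Thus (M) is independent of ZFC. If $X$ is zero-dimensional and separable metrizable, then the continuity of translations already makes $X$ Menger at infinity (Theorem \ref{th:trans}). So in the Miller model the two halves of the question of \cite{DM} have the same answer for these spaces.

If $E\subseteq 2^\omega$ contains no Cantor set, then $2^\omega\setminus E$ is known to be consonant exactly when $E$ is Rothberger \cite{Jordan20,HSZ}. By (1) and (2), it is infraconsonant exactly when $E$ is Menger. This yields separable metrizable infraconsonant spaces that are not consonant, both under CH and in the Miller model.

The closest earlier form of (1) is the fact that consonant subsets of $2^\omega$ have Menger complements, which follows from Jordan's game (see \cite{HSZ}). The proof of (3) uses a lemma from Zdomskyy's theorem that the Menger property of metrizable spaces is productive in the Miller model \cite{Zd}. The device of running a fusion along a play of the Menger game is borrowed from work such as \cite{HSZ}. The additional difficulty here is that all compact subsets of a Menger space must be controlled, and not only its points.

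Two questions are left open.

\begin{problem}
Is there, in ZFC, a separable metrizable infraconsonant space that is not consonant?
\end{problem}

\begin{problem}
Does {\rm (M)} follow from $\mathfrak{u}<\mathfrak{g}$?
\end{problem}

\section{Generalities}

All spaces are Tychonoff. A nonempty family $\A$ of open subsets of $X$ is \emph{compact} if it is closed under open supersets, and every collection of open sets with union in $\A$ has a finite subcollection with union in $\A$. The sets
\[
[\A,O]:=\{f\in C(X,\R):f^{-1}(O)\in\A\},
\]
for $\A$ compact and $O\subseteq\R$ open, form a subbase of $C_\kappa(X,\R)$. The sets $[\A,(-\delta,\delta)]$ form a base at the zero function $\overline 0$.

Let $\mathcal O(L)$ be the family of open supersets of $L$. The space $X$ is \emph{consonant} if every compact family is a union of families $\mathcal O(L)$ with $L$ compact. It suffices that every compact family include one such $\mathcal O(L)$ \cite[Lemma 36]{Jordan10}. The space $X$ is \emph{infraconsonant} if for every compact family $\A$ there is a compact family $\B$ such that $B\cap B'\in\A$ for all $B,B'\in\B$.

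\begin{theorem}\cite{DJM}\label{th:DJM}
A space $X$ is infraconsonant if and only if $C_\kappa(X,\R)$ is a topological group, if and only if $C_\kappa(X,\R)$ is a topological vector space.
\end{theorem}

Throughout, $K$ is a compact space containing $X$, not necessarily densely, and $Y:=K\setminus X$. A nonempty family $\U$ of closed subsets of $K$ is \emph{open} if it contains all closed subsets of its members, and each member has a closed neighborhood in $\U$. It \emph{absorbs} a compact set $C$ if $F\cup C\in\U$ for all $F\in\U$. It is \emph{absorbing} if it is open and absorbs every compact subset of $Y$. We put $\V\uplus\V:=\{F\cup F':F,F'\in\V\}$.

\begin{lemma}\label{lem:dict}
The formula $\U=\{F\subseteq K\text{ closed}:X\setminus F\in\A\}$ defines a bijection between the compact families $\A$ on $X$ and the absorbing families $\U$.
\end{lemma}

\begin{proof}
Let $\A$ be compact. The sets $X\setminus H$, for $H$ a closed neighborhood of $F$, form a directed family with union $X\setminus F$. Hence $\U$ is open. It is clearly absorbing, and it determines $\A$.

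Conversely, let $\U$ be absorbing. Suppose that $F\in\U$ and that $F'$ is closed with $F'\cap X\subseteq F$. If $H\in\U$ is a neighborhood of $F$, then $F'\setminus\intr H$ is a compact subset of $Y$, so $F'\in\U$. Therefore $\A:=\{X\setminus F:F\in\U\}$ is closed under open supersets and gives back $\U$. If $\bigcup_i(X\setminus F_i)\in\A$, then $\bigcap_iF_i\in\U$. Some finite subintersection lies in a neighborhood of $\bigcap_iF_i$ that belongs to $\U$. So $\A$ is compact.
\end{proof}

\begin{corollary}\label{cor:dict}
The space $X$ is infraconsonant if and only if for every absorbing $\U$ there is an absorbing $\V$ with $\V\uplus\V\subseteq\U$. It is consonant if and only if every absorbing family contains all compact subsets of some open set $U\supseteq Y$.
\end{corollary}

The next proposition is a form of the classical fact that the compact-open topology is the locally convex modification of the continuous convergence.

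\begin{proposition}\label{pro:convex}
If $C_\kappa(X,\R)$ is locally convex, then $X$ is consonant.
\end{proposition}

\begin{proof}
Let $\U$ be absorbing and correspond to $\A$. Choose $\B$ and $\delta>0$ such that the convex hull of $[\B,(-\delta,\delta)]$ lies in $[\A,(-1,1)]$. Let $\V$ correspond to $\B$, and put $U:=\bigcup_{H\in\V}\intr H\supseteq Y$. For a compact $F\subseteq U$ there are continuous functions $g_1,\dots,g_n\geq0$ on $K$, each vanishing off a member of $\V$, with $\sum g_i\geq1$ on $F$. Each $ng_i$ restricts to a member of $[\B,(-\delta,\delta)]$, so $\sum g_i$ restricts to a member of $[\A,(-1,1)]$. Hence $F\in\U$.
\end{proof}

\begin{lemma}\label{lem:perfect}
Let $\pi:K'\to K$ be a continuous surjection of compact spaces. If $\pi^{-1}(X)$ is infraconsonant, then so is $X$.
\end{lemma}

\begin{proof}
If $\U$ is absorbing, then so is $\U':=\{F:\pi(F)\in\U\}$ in $K'$. Take an absorbing $\V'$ with $\V'\uplus\V'\subseteq\U'$. As $\pi$ is closed, $\V:=\{F:\pi^{-1}(F)\in\V'\}$ is absorbing, and $\V\uplus\V\subseteq\U$.
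\end{proof}

The Menger property is preserved by closed subspaces, countable unions, continuous images and perfect preimages. We use the following theorem of Hurewicz \cite{Hur}; see \cite[Theorem 13]{Sch}.

\begin{theorem}\label{th:Hur}
Let $Y$ be Menger. Suppose that in each round $k<\omega$ player {\rm I} chooses an increasing sequence of open sets covering $Y$, and player {\rm II} picks one of them. Then every strategy of {\rm I} admits a play in which the sets picked by {\rm II} cover $Y$.
\end{theorem}

A \emph{cylinder of length $m$} in $2^\omega$ is the set of all extensions of some $s\in2^m$. For $F\subseteq2^\omega$, let $F^{(m)}$ be the union of the cylinders of length $m$ that meet $F$.

\section{Continuity of the addition}

A space is \emph{of countable type} if and only if its remainders are Lindel\"of \cite{HI}. Every metrizable space is of countable type.

\begin{lemma}\label{lem:nonMenger}
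Suppose that $Y$ is Lindel\"of but not Menger. There are continuous functions $f_0\geq f_1\geq\cdots$ from $K$ to $[0,1]$, positive on $Y$, with the following property. Put $L_n:=f_n^{-1}(0)$ and $L:=\bigcup_nL_n$. Then for every sequence $\varepsilon=(\varepsilon_n)$ of positive numbers, $Y$ meets $\cl(L\cap E_\varepsilon)$, where
\[
E_\varepsilon:=\{x\in K:f_n(x)\leq\varepsilon_n\text{ for all }n\}.
\]
\end{lemma}

\begin{proof}
Let $(\mathcal W_n)$ be covers of $Y$ by open subsets of $K$ that witness the failure of the Menger property. As $Y$ is Lindel\"of, there are continuous $g_n:K\to[0,1]$ with $Y\subseteq\{g_n>0\}\subseteq\bigcup\mathcal W_n$. Let $f_n:=\min_{i\leq n}g_i$. Each set $\{f_n\geq\varepsilon_n\}$ is covered by finitely many members of $\mathcal W_n$. So these sets do not cover $Y$, and every $E_\varepsilon$ meets $Y$.

Suppose that $\cl(L\cap E_\varepsilon)$ misses $Y$. Then $Y$ is covered by compact sets $S_n$, $n<\omega$, that miss $L\cap E_\varepsilon$. Choose $0<\delta_n\leq\varepsilon_n$ so that $f_n>\delta_n$ on the compact set $S_n\cap E_\varepsilon$. Then $E_\delta$ misses every $S_n$, hence misses $Y$, a contradiction.
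\end{proof}

\begin{theorem}\label{th:nec}
If $X$ is of countable type and $C_\kappa(X,\R)$ is a topological group, then $X$ is Menger at infinity.
\end{theorem}

\begin{proof}
Let $K$ be a compactification of $X$ and suppose that $Y$ is not Menger. We use the notation of Lemma \ref{lem:nonMenger} and put $N_j:=\{f_0\leq2^{-j}\}$. Let $\U$ consist of the closed sets $F$ such that for each $x\in F$ there are integers $j\geq0$ and $r\geq1$ with
\begin{equation}\label{eq:U}
f_j(x)>1/r\quad\text{and}\quad F\cap N_j\cap L_r=\varnothing.
\end{equation}
By compactness, finitely many pairs $(j,r)$ serve all points of $F$, and they also serve a closed neighborhood of $F$. So $\U$ is open.

Let $F\in\U$ and let $C\subseteq Y$ be compact. As $C$ misses $L$, the pairs that serve the points of $F$ still do so in $F\cup C$. As $f_0>0$ on $F$, there is $j$ with $F\cap N_j=\varnothing$. A point $x\in C$ is served by this $j$ and any $r>1/f_j(x)$. So $\U$ is absorbing.

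Now let $\V$ be any absorbing family. By Lemma \ref{lem:nonMenger}, there are points $p_j\in Y\cap\cl L$ with $f_0(p_j)<2^{-j}$. Choose recursively closed neighborhoods $H_j$ of $p_j$ with $H_0\cup\dots\cup H_j\in\V$, and then $r_j\geq1$ with
\[
H_j\cap N_j\cap L_{r_j}\neq\varnothing.
\]
Put $\varepsilon_j:=1/r_j$. Take $y\in Y\cap\cl(L\cap E_\varepsilon)$, a neighborhood $H\in\V$ of $y$, and a point $x\in H\cap L_n\cap E_\varepsilon$ for some $n$. The set $F:=H\cup(H_0\cup\dots\cup H_n)$ belongs to $\V\uplus\V$.

Suppose that $(j,r)$ satisfies \eqref{eq:U} for $x$ and $F$. Then $j<n$, because $f_n(x)=0$. Also $r>r_j$, because $f_j(x)\leq1/r_j$. So $F\cap N_j\cap L_r$ includes $H_j\cap N_j\cap L_{r_j}$, a contradiction. Hence $F\notin\U$, and $X$ is not infraconsonant.
\end{proof}

Analytic Menger spaces are $\sigma$-compact \cite{Hur}, so Bouziad's theorem extends to the group property.

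\begin{corollary}
If $X$ is separable, metrizable and coanalytic, then $C_\kappa(X,\R)$ is a topological group if and only if $X$ is Polish.
\end{corollary}

We turn to sufficient conditions. A \emph{gauge} for $Y\subseteq2^\omega$ is a system $\G(n,m)$, $n<m<\omega$, of families of closed subsets of $2^\omega$, each stable under taking closed subsets, such that
\begin{enumerate}
\item[(G1)] if $F\in\G(n,m)$, then $F^{(m)}\in\G(n,m)$;
\item[(G2)] $\G(n,m)\subseteq\G(n,m+1)$;
\item[(G3)] for each $n$, every compact subset of $Y$ belongs to some $\G(n,m)$.
\end{enumerate}
Fix a gauge and a sequence $n_0<n_1<\cdots$. A nonempty closed set $D$ is \emph{$j_0$-heavy} if $D\cap B\notin\G(n_j,n_{j+1})$ whenever $j\geq j_0$ and $B$ is a cylinder of length $n_j$ that meets $D$. It is \emph{heavy} if it is $j_0$-heavy for some $j_0$. A nonempty intersection of a heavy set with a cylinder is heavy.

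\begin{proposition}\label{pro:crit}
Let $Y\subseteq2^\omega$. Suppose that for every gauge for $Y$ there is a sequence $(n_j)$ for which no compact subset of $Y$ is heavy. Then $2^\omega\setminus Y$ is infraconsonant.
\end{proposition}

\begin{proof}
Let $\U$ be absorbing. For integers $a<b$, call $[a,b]$ a \emph{slot} of a closed set $F$ if
\[
P\cup F^{(b)}\in\U\quad\text{for every }P\in\U\text{ with }P=P^{(a)}.
\]
There are only finitely many such $P$, so a compact subset of $Y$ has a slot starting at any given $a$. Induction on $k$ shows the following.
\begin{equation}\label{eq:slots}
\text{If $[a_i,b_i]$ is a slot of $F_i$ and $b_i\leq a_{i+1}$, then }F_1^{(b_1)}\cup\dots\cup F_k^{(b_k)}\in\U.
\end{equation}
Let $\G(n,m)$ consist of the closed sets that have $N:=2^{n+1}$ consecutive slots $[a_0,a_1],\dots,[a_{N-1},a_N]$ with $a_0=n$ and $a_N\leq m$. This is a gauge for $Y$. Take $(n_j)$ as in the hypothesis, and write $\G_j:=\G(n_j,n_{j+1})$.

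Let $\V$ consist of the closed sets that are covered by finitely many members of the families $\G_j$, with at most $2^{n_j}$ members taken from $\G_j$ for each $j$. By (G1), $\V$ is open.

\emph{We have $\V\uplus\V\subseteq\U$.} The union of two members of $\V$ is covered by finitely many sets, at most $2^{n_j+1}$ of them taken from each $\G_j$. Each set taken from $\G_j$ has $2^{n_j+1}$ consecutive slots in $[n_j,n_{j+1}]$. For $i=1,2,\dots$, choose among the sets from $\G_j$ not yet chosen one whose $i$-th slot ends first, and assign that slot to it. The $(i+1)$-st slot of any remaining set begins where its $i$-th slot ends, so the assigned slots do not overlap. Do this for each $j$ and apply \eqref{eq:slots}.

\emph{The family $\V$ is absorbing.} Let $F\in\V$ be covered using only the $\G_j$ with $j<j_0$, and let $C\subseteq Y$ be compact. Define compact sets $C_\xi$ by transfinite recursion, starting from $C_0:=C$ and taking intersections at limit stages. If $C_\xi\neq\varnothing$, then it is not $j_0$-heavy. So there is a cylinder $B_\xi$, of some length $n_j$ with $j\geq j_0$, such that $\varnothing\neq C_\xi\cap B_\xi\in\G_j$. Put
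\[
W_\xi:=(C_\xi\cap B_\xi)^{(n_{j+1})}\in\G_j,\qquad C_{\xi+1}:=C_\xi\setminus B_\xi.
\]
The cylinders $B_\xi$ are distinct. Hence the recursion reaches the empty set, and at most $2^{n_j}$ of the sets $W_\xi$ are taken from $\G_j$. The $W_\xi$ are open and cover $C$, so finitely many of them cover $C$. Thus $F\cup C\in\V$.
\end{proof}

\begin{theorem}\label{th:thin}
Suppose that $X$ has a metrizable compactification whose remainder contains no Cantor set. Then $C_\kappa(X,\R)$ is a topological group if and only if $X$ is Menger at infinity.
\end{theorem}

\begin{proof}
Let $K$ be this compactification. In view of Theorem \ref{th:nec}, assume that $Y$ is Menger. Take a continuous surjection $\pi:2^\omega\to K$. By Lemma \ref{lem:perfect}, it suffices to check the hypothesis of Proposition \ref{pro:crit} for $\pi^{-1}(Y)$.

Given a gauge for $\pi^{-1}(Y)$, let $O(n,m):=\{y\in Y:\pi^{-1}(y)\in\G(n,m)\}$. By (G1), and because $\pi$ is closed, these sets are open in $Y$. For fixed $n$ they form an increasing cover. We play the game of Theorem \ref{th:Hur} on $Y\times\omega$, starting with $n_0:=0$. In round $j$, player I offers the sets $O(n_j,m)\times\{0,\dots,m\}$ for $m>n_j$, and II picks $m=n_{j+1}$. We obtain $(n_j)$ such that each $y\in Y$ lies in $O(n_j,n_{j+1})$ for infinitely many $j$.

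Let $D\subseteq\pi^{-1}(Y)$ be nonempty and compact. Then $\pi(D)$ has an isolated point $y$. So for all large $j$, some cylinder $B$ of length $n_j$ satisfies $\varnothing\neq D\cap B\subseteq\pi^{-1}(y)$. Hence $D$ is not heavy.
\end{proof}

A space is \emph{Rothberger} if from every sequence of open covers one can select single members that together form a cover. If $E\subseteq2^\omega$ contains no Cantor set, then $2^\omega\setminus E$ is consonant if and only if $E$ is Rothberger. This follows from \cite{Jordan20}; see the introduction of \cite{HSZ}. Together with Proposition \ref{pro:convex}, it gives the following.

\begin{corollary}\label{cor:thin}
If $E\subseteq2^\omega$ contains no Cantor set, then $C_\kappa(2^\omega\setminus E,\R)$ is a topological vector space if and only if $E$ is Menger. It is a locally convex one if and only if $E$ is Rothberger.
\end{corollary}

\begin{example}\label{ex:nonconvex}
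In ZFC there is a non-Polish $X\subseteq2^\omega$ for which $C_\kappa(X,\R)$ is a topological group. If $\operatorname{cov}(\mathcal M)<\mathfrak d$, as in the Miller model, or if CH holds, then $X$ can be chosen so that $C_\kappa(X,\R)$ is not locally convex. Such an $X$ is infraconsonant but not consonant.
\end{example}

\begin{proof}
There is an uncountable Menger set $E\subseteq2^\omega$ that contains no Cantor set \cite{BT}, and it is not $\sigma$-compact. Sets of size less than $\mathfrak d$ are Menger, and some set of size $\operatorname{cov}(\mathcal M)$ is not Rothberger \cite{FM,JMSS}. Under CH there is a Sierpi\'nski set, which is Menger, is not Rothberger, and contains no Cantor set \cite{JMSS}. In each case, apply Corollary \ref{cor:thin}.
\end{proof}

\section{Continuity of translations}

Translations are continuous in $C_\kappa(X,\R)$ exactly when the Isbell and the fine Isbell topologies agree \cite{DM}. Jordan showed that these topologies differ for a non-consonant sum of two zero-dimensional consonant spaces \cite[Example 1]{Jordan10}. The next lemma is in the same spirit.

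\begin{lemma}\label{lem:trans}
Let $X\subseteq K=2^\omega$, and suppose that translations are continuous in $C_\kappa(X,\R)$. Let $\{K_0,K_1\}$ be a clopen partition of $K$. Then for every absorbing $\U$ there is an absorbing $\V$ such that $F_0\cup F_1\in\U$ whenever $F_0,F_1\in\V$, $F_0\subseteq K_0$ and $F_1\subseteq K_1$.
\end{lemma}

\begin{proof}
We identify functions on $K$ with their restrictions to $X$. Let $\U$ correspond to $\A$, and let $h$ be the indicator function of $K_1$. There are compact families $\A_i$ and open sets $O_i\subseteq\R$, $i<n$, with
\[
h\in\bigcap_{i<n}[\A_i,O_i]\subseteq h+[\A,(-1,1)].
\]
Let $\U_i$ correspond to $\A_i$, and put $Z_i:=K\setminus h^{-1}(O_i)\in\U_i$. The family $\V$ of closed sets $F$ with $Z_i\cup F\in\U_i$ for all $i<n$ is absorbing.

Let $F_0,F_1$ be as in the statement. After enlarging them we may assume that they are clopen. Obtain $g$ from $h$ by interchanging the values $0$ and $1$ on $F_0\cup F_1$. Consider the set $K\setminus g^{-1}(O_i)$. It is empty if $Z_i=\varnothing$. It lies in $Z_i\cup F_0$ if $Z_i\supseteq K_1$, and in $Z_i\cup F_1$ if $Z_i=K_0$. So $g\in[\A_i,O_i]$ for all $i<n$. Therefore $g-h\in[\A,(-1,1)]$, which means that $F_0\cup F_1\in\U$.
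\end{proof}

\begin{theorem}\label{th:trans}
Let $X$ be zero-dimensional, separable and metrizable. If translations are continuous in $C_\kappa(X,\R)$, then $X$ is Menger at infinity.
\end{theorem}

\begin{proof}
Embed $X$ in $K=2^\omega$. It suffices to show that $Y$ is Menger, so suppose that it is not. There is a clopen partition $\{K_0,K_1\}$ such that neither $Y\cap K_0$ nor $Y\cap K_1$ is Menger. Indeed, otherwise at most one cylinder of each length would have a non-Menger trace on $Y$, and $Y$ would be a countable union of Menger sets.

Apply Lemma \ref{lem:nonMenger} in $K_0$ and in $K_1$, and paste the two sequences of functions. Define $\U$ by \eqref{eq:U}. For any absorbing $\V$, the proof of Theorem \ref{th:nec} can now be carried out with all $p_j$ and $H_j$ inside $K_1$, and with $y$ and $H$ inside $K_0$. This contradicts Lemma \ref{lem:trans}.
\end{proof}

Nogura and Shakhmatov \cite{NS} found two consonant spaces whose sum is not consonant. We need a separable metrizable example of this kind. We give a short construction, without claiming priority for the failure of consonance.

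\begin{example}\label{ex:CH}
Assume CH. There are consonant spaces $A,B\subseteq2^\omega$ such that $X:=A\oplus B$ is Menger at infinity, but translations are not continuous in $C_\kappa(X,\R)$. In particular, {\rm (M)} fails.
\end{example}

\begin{proof}
Identify $2^\omega$ with the power set of $\omega$. An open family is determined by its clopen members, so we may list the open families as $\U_\alpha$ and the points of $2^\omega$ as $z_\alpha$, for $\alpha<\omega_1$. We build disjoint sets $A$ and $B$ in $\omega_1$ steps, keeping both $\sigma$-compact at each step. Initially $A$ consists of the finite sets and $B$ of the cofinite sets.

At step $\alpha$, write the current $B$ as $\bigcup_nC_n$ with $C_n$ compact. If $\U_\alpha$ absorbs every $C_n$, choose an increasing sequence of clopen sets $H_n\in\U_\alpha$ with $H_n\supseteq C_n$, and add $2^\omega\setminus\bigcup_nH_n$ to $A$. Next do the same with the roles of $A$ and $B$ exchanged. Finally, add $z_\alpha$ to $A$ if it belongs to neither set.

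In the end, $A$ and $B$ are dense and partition $2^\omega$. If $\U_\alpha$ absorbs all compact subsets of $B$, then $\bigcup_nH_n$ is an open superset of $B$ whose compact subsets all belong to $\U_\alpha$. So $A$ is consonant by Corollary \ref{cor:dict}, and so is $B$. By Theorem \ref{th:nec}, their remainders $B$ and $A$ are Menger. Hence $X$ has the Menger remainder $B\oplus A$ in $K:=2^\omega\oplus2^\omega$.

Let $\U$ consist of the closed sets $F_0\oplus F_1$ for which there are disjoint finite sets $a,b\subseteq\omega$ with
\[
x\cap a\neq\varnothing\ \text{ for all }x\in F_0,\qquad b\not\subseteq x\ \text{ for all }x\in F_1.
\]
This family is open. The members of $B$ are infinite and those of $A$ are coinfinite. So a compact subset of $B\oplus A$ can be absorbed by enlarging $a$ and then $b$, and $\U$ is absorbing.

Let $\V$ be absorbing. As $A$ and $B$ are consonant, there are open sets $U_0\supseteq B$ and $U_1\supseteq A$ such that $\V$ contains all compact subsets of $U_0$ in the first summand and of $U_1$ in the second. Partition $2^\omega$ into clopen sets $F_0\subseteq U_0$ and $F_1\subseteq U_1$. Then $F_0\oplus F_1\notin\U$, because for witnesses $a,b$ the point $x=b$ could lie in neither $F_0$ nor $F_1$. Lemma \ref{lem:trans} concludes the proof.
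\end{proof}

\section{The Isbell topology in the Miller model}

A \emph{Miller tree} is a tree of strictly increasing finite sequences of natural numbers in which every node has either one or infinitely many immediate successors, and extends to a node of the second kind, called \emph{splitting}. The \emph{stem} is the least splitting node. Let $(\PP_\alpha)_{\alpha\leq\omega_2}$ be the countable support iteration of Miller forcing \cite{Miller} over a model of GCH, and let $V_\alpha$ be the extension by $\PP_\alpha$. The \emph{Miller model} is $V_{\omega_2}$.

We use the standard facts about such iterations \cite{Baum,BJ}. The iteration is proper and has the $\aleph_2$-chain condition. For $\alpha<\omega_2$, the model $V_\alpha$ satisfies CH, and $V_{\omega_2}$ is an extension of $V_\alpha$ by the same iteration as defined there. No reals appear first at limit stages of uncountable cofinality. Closed subsets of $2^\omega$ are identified with their codes. The only deeper result that we need is the following.

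\begin{lemma}\cite[Lemma 2.3]{Zd}\label{lem:Zd}
In the Miller model, if $Y\subseteq G\subseteq2^\omega$, where $Y$ is Menger and $G$ is a $G_\delta$ set, then $Y$ is covered by $\aleph_1$ compact subsets of $G$.
\end{lemma}

Index the splitting nodes of a Miller tree $T$ by $\omega^{<\omega}$ as follows. The node $T\langle\varnothing\rangle$ is the stem, and $T\langle\sigma\cat l\rangle$ is the least splitting node extending the $l$-th immediate successor of $T\langle\sigma\rangle$. Enumerate $\omega^{<\omega}$ as $(\sigma_i)$ so that $\sigma$ precedes $\sigma\cat l$, which precedes $\sigma\cat(l+1)$. Write $T'\leq_nT$ if $T'\subseteq T$ and $T'\langle\sigma_i\rangle=T\langle\sigma_i\rangle$ for all $i\leq n$. These orders witness Axiom A.

For $p,q\in\PP_\alpha$ and a finite $J\subseteq\alpha$, write $q\leq_{J,n}p$ if $q\leq p$ and $q\rest\beta\Vdash q(\beta)\leq_np(\beta)$ for all $\beta\in J$. We use two facts from \cite[\S7]{Baum}. First, a sequence with $p_{k+1}\leq_{J_k,k}p_k$ has a lower bound if the sets $J_k$ increase and their union includes the supports of all the $p_k$. Second, a name for a countable set of ordinals can be covered by a countable set of the ground model after a $\leq_{J,n}$-extension.

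The next lemma is a variant of the fusion arguments of \cite{Miller}.

\begin{lemma}\label{lem:approx}
Let $M$ be a compact metric space and $\dot z$ a $\PP_\alpha$-name for a point of $M$. For all $p\in\PP_\alpha$, finite $J\subseteq\alpha$ and $n<\omega$, there is a finite $Z\subseteq M$ such that for every $\varepsilon>0$ some $q\leq_{J,n}p$ forces $d(\dot z,Z)<\varepsilon$.
\end{lemma}

\begin{proof}
We use induction on $|J|$, for all $M$ and $\alpha$ at once. If $J=\varnothing$, choose $q_k\leq p$ and $z_k\in M$ with $q_k\Vdash d(\dot z,z_k)<2^{-k}$, and let $Z$ consist of a cluster point of $(z_k)$.

Otherwise let $\beta:=\max J$. Work in $V_\beta$, with $p\rest\beta$ in the generic filter. Write the rest of $p$ as $(T,r)$, where $T=p(\beta)$. For $i\leq n$, call an immediate successor of $T\langle\sigma_i\rangle$ \emph{free} if it is not an initial segment of any $T\langle\sigma_{i'}\rangle$ with $i'\leq n$. Free nodes are pairwise incomparable, and every branch of $T$ passes through one.

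For each free node $t$, with last entry $k$, choose $z_t\in M$ and $(T^t,r^t)\leq(T,r)$ such that the stem of $T^t$ extends $t$ and $(T^t,r^t)\Vdash d(\dot z,z_t)<2^{-k}$. For $i\leq n$, let $z_i$ be a cluster point of the $z_t$ as $t$ runs through the free successors of $T\langle\sigma_i\rangle$.

Given $\varepsilon>0$, keep those free successors $t$ of $T\langle\sigma_i\rangle$ for which $(T^t,r^t)$ forces $d(\dot z,z_i)<\varepsilon/2$. Infinitely many are kept for each $i\leq n$. Let $T'$ be the union of the trees $T^t$ for the kept nodes $t$. Let $r'$ be the name that equals $r^t$ when the generic branch passes through $t$. The successors of $T\langle\sigma_i\rangle$ that are not free precede the free ones, so $T'\leq_nT$. Moreover, $(T',r')$ extends $(T,r)$ and forces $d(\dot z,\{z_0,\dots,z_n\})<\varepsilon/2$.

We have described a $\PP_\beta$-name for a point $(z_0,\dots,z_n)$ of $M^{n+1}$ that does not depend on $\varepsilon$. Apply the induction hypothesis to it, with $p\rest\beta$ and $J\cap\beta$. Let $Z$ be the set of all coordinates of the resulting points. Given $\varepsilon$, take $q_0\leq_{J\cap\beta,n}p\rest\beta$ that forces $d(z_i,Z)<\varepsilon/2$ for all $i\leq n$, and that covers the support of $r'$ by a countable set of the ground model. Then $q_0$ followed by $(T',r')$ is the required condition.
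\end{proof}

Now fix, in $V_{\omega_2}$, a Menger set $Y\subseteq2^\omega$ and a gauge $\G$ for $Y$. By (G1), $\G$ is coded by a real. Put $X:=2^\omega\setminus Y$.

Consider the following game. In round $k$, player I chooses a finite set $S_k\subseteq X$, and II answers with an integer $\ell_k>\ell_{k-1}$, where $\ell_{-1}:=0$. The \emph{outcome} is the compact set
\[
\bigcap_{k<\omega}S_k^{(\ell_k)}.
\]
The sets $Y\setminus S_k^{(\ell)}$, for $\ell>\ell_{k-1}$, form an increasing open cover of $Y$. So by Theorem \ref{th:Hur}, every strategy of I admits a play whose outcome is a subset of $X$.

There is $\gamma<\omega_2$ with the following properties.
\begin{enumerate}
\item[(R1)] The gauge $\G$, and the set $\LL$ of all compact subsets of $X$ coded in $V_\gamma$, belong to $V_\gamma$.
\item[(R2)] Every closed set coded in $V_\gamma$ that meets $X$ also meets $X\cap V_\gamma$.
\item[(R3)] Every strategy of I in $V_\gamma$ admits a play in $V_\gamma$ whose outcome is in $\LL$.
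\item[(R4)] If $(L_n)\in V_\gamma$ is a sequence in $\LL$, then for each $y\in Y$ there is $f\in\omega^\omega\cap V_\gamma$ such that $y\notin L_n^{(f(n))}$ for all $n$.
\end{enumerate}
Indeed, Lemma \ref{lem:Zd} applied to $G=2^\omega\setminus\bigcup_nL_n$ shows that, for a given sequence $(L_n)$, some $\aleph_1$ functions $f$ serve all $y\in Y$. So each of (R2)--(R4) asks that $V_\gamma$ contain, together with a given real, at most $\aleph_1$ further reals. Since CH holds in the intermediate models, closing off shows that (R2)--(R4) hold for all $\gamma$ of cofinality $\omega_1$ in some club. The same is true of (R1) by the usual reflection argument \cite[Lemma 5.10]{BS}.

Let $n_0<n_1<\cdots$ be the Miller real added at stage $\gamma$. From now on, heaviness refers to $\G$ and to this sequence. We show in two steps that every heavy set meets $X$.

\begin{lemma}\label{lem:one}
In $V_{\gamma+1}$, every heavy set meets a member of $\LL$.
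\end{lemma}

\begin{proof}
Work in $V_\gamma$. Let a Miller tree $p$ force that $\dot D$ is $j_0$-heavy. We may assume that its stem has length greater than $j_0$. For $\sigma\in\omega^{<\omega}$ we construct a condition $p_\sigma$ with stem $s_\sigma$, a cylinder $B_\sigma$ and a point $x_\sigma\in X$. The length of $B_\sigma$ will be at most the last entry of $s_\sigma$, and $p_\sigma$ will force $\dot D\cap B_\sigma\neq\varnothing$. Start with $p_\varnothing:=p$ and $B_\varnothing:=2^\omega$.

Suppose that $p_\sigma$ and $B_\sigma$ are given, and let $a$ be the last entry of $s_\sigma$. For each $i$ with $s_\sigma\cat i\in p_\sigma$, choose $r_i\leq p_\sigma$ with stem extending $s_\sigma\cat i$, and a clopen set $E_i$, such that $r_i\Vdash\dot D^{(i)}=E_i$. By compactness there are a closed set $D$ and an infinite set $I$ such that, for every $k$, we have $E_i^{(k)}=D^{(k)}$ for almost all $i\in I$. Then $D$ meets $B_\sigma$. Choose a cylinder $B\subseteq B_\sigma$ of length $a$ that meets $D$.

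Suppose that $D\cap B\in\G(a,k)$ for some $k$. For large $i\in I$, the condition $r_i$ forces $(\dot D\cap B)^{(k)}=(D\cap B)^{(k)}$, and hence $\varnothing\neq\dot D\cap B\in\G(a,i)$. But $r_i$ also forces $a=n_j$ and $i=n_{j+1}$ for some $j\geq j_0$. This contradicts heaviness. So by (G3) and (R2), we can choose $x_\sigma\in D\cap B\cap X$ in $V_\gamma$.

Choose $i_0<i_1<\cdots$ in $I$ with $i_l\geq a+l$ and $E_{i_l}^{(a+l)}=D^{(a+l)}$. Let $p_{\sigma\cat l}:=r_{i_l}$, and let $B_{\sigma\cat l}$ be the cylinder of length $a+l$ containing $x_\sigma$. Note that $B_{\sigma\cat l}\subseteq B_\sigma$. This completes the construction.

In the game, let $T_k$ be the set of strictly increasing sequences with entries among $\ell_0,\dots,\ell_{k-1}$, and let I play $S_k:=\{x_\sigma:\sigma\in T_k\}$. By (R3), some play following this strategy has an outcome $L\in\LL$. Put $T:=\bigcup_kT_k$. The initial segments of the nodes $s_\sigma$, $\sigma\in T$, form a Miller tree $q\leq p$. For each $\sigma\in T$, the part of $q$ through $s_\sigma$ is included in $p_\sigma$.

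We claim that $q$ forces $\dot D\cap L\neq\varnothing$. A generic branch of $q$ determines a branch $b$ of $T$ such that every $p_{b\rest m}$ is in the generic filter. So $\dot D$ contains a point $x\in\bigcap_mB_{b\rest m}$. Given $k$, let $\sigma$ be the longest initial segment of $b$ in $T_k$. The next entry $l$ of $b$ is at least $\ell_k$. Therefore $x\in B_{\sigma\cat l}\subseteq S_k^{(\ell_k)}$, and $x\in L$.
\end{proof}

\begin{lemma}\label{lem:tail}
In $V_{\omega_2}$, every heavy set meets $X$.
\end{lemma}

\begin{proof}
Work in $V_{\gamma+1}$, and force with the rest of the iteration. For fixed $j_0$, the $j_0$-heavy sets form a compact space $M$ in the Hausdorff metric, because each requirement on $D$ involves only one of the sets $D^{(m)}$. Let $p$ force $\dot D\in M$.

We describe a strategy of I that builds a fusion sequence on the side, starting from $p_0:=p$. In round $k$ we have a condition $p_k$ and a finite set $J_k$. The sets $J_k$ are chosen by a fixed bookkeeping, so that they increase and exhaust the supports. Apply Lemma \ref{lem:approx} to $\dot D$, $p_k$, $J_k$ and $k$ to get a finite set $Z_k\subseteq M$.

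For each $D\in Z_k$ and each cylinder $B$ of length $\ell_{k-1}$ that meets $D$, the set $D\cap B$ is heavy. By Lemma \ref{lem:one}, we can pick a point of $D\cap B$ that lies in a member of $\LL$. Player I plays the set $S_k$ of these points. After the answer $\ell_k$, choose $p_{k+1}\leq_{J_k,k}p_k$ forcing that $\dot D^{(\ell_k)}=D^{(\ell_k)}$ for some $D\in Z_k$.

Take any play following this strategy, with outcome $R$, and let $q$ be a lower bound of the $p_k$. Then $q$ forces the following for every $k$: each cylinder of length $\ell_{k-1}$ that meets $\dot D$ includes a cylinder of length $\ell_k$ that meets both $\dot D$ and $S_k$. Following a decreasing sequence of such cylinders gives
\begin{equation}\label{eq:meets}
q\Vdash\dot D\cap R\neq\varnothing.
\end{equation}
It remains to find a play in $V_{\gamma+1}$ whose outcome misses $Y$.

The strategy uses only countably many points. By properness, they all lie in $\bigcup_nL_n$ for some increasing sequence $(L_n)\in V_\gamma$ of members of $\LL$. Choose an increasing function $h$, with $h(t)>t$ and $h(t)\geq n_t$, such that $S_k\subseteq L_{h(t)}$ whenever all the earlier moves of II are at most $t$. Since the Miller real is unbounded, no function in $V_\gamma$ eventually dominates $h$. Put $t_0:=0$ and $t_{i+1}:=h(t_i)$.

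For every increasing $f\in V_\gamma$ there are infinitely many $i$ with $f(t_i)\leq t_{i+1}$. Otherwise, for large $i$ and $t_i\leq t<t_{i+1}$, we would have
\[
f(f(t))\geq f(t_{i+1})>t_{i+2}\geq h(t).
\]
As $\omega^\omega\cap V_\gamma$ is directed, there is a single parity such that every $f\in V_\gamma$ satisfies $f(t_i)\leq t_{i+1}$ for infinitely many $i$ of that parity. Enumerate the positive integers of that parity as $i_0<i_1<\cdots$, and let II play $\ell_k:=t_{i_k+1}$.

The moves before round $k$ are at most $t_{i_k-1}$, so $S_k\subseteq L_n$ for $n=t_{i_k}$. Given $f\in V_\gamma$, choose $k$ such that this $n$ satisfies $f(n)\leq\ell_k$. Then
\[
R\subseteq S_k^{(\ell_k)}\subseteq L_n^{(f(n))}.
\]
These inclusions remain true in $V_{\omega_2}$, where they imply $R\cap Y=\varnothing$ by (R4).

We have shown that, densely below $p$, there are conditions $q$ satisfying \eqref{eq:meets} for a compact set $R$ with this property. The generic filter contains one of them if it contains $p$, and the lemma follows.
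\end{proof}

\begin{theorem}\label{th:main}
In the Miller model, the following are equivalent for every separable metrizable space $X$:
\begin{enumerate}
\item $C_\kappa(X,\R)$ is a topological vector space;
\item $C_\kappa(X,\R)$ is a topological group;
\item $X$ is Menger at infinity.
\end{enumerate}
If $X$ is zero-dimensional, they are also equivalent to the continuity of translations in $C_\kappa(X,\R)$.
\end{theorem}

\begin{proof}
By Theorems \ref{th:DJM}, \ref{th:nec} and \ref{th:trans}, it remains to show that (3) implies infraconsonance. Let $K$ be a metrizable compactification of $X$, and let $\pi:2^\omega\to K$ be a continuous surjection. Then $\pi^{-1}(K\setminus X)$ is Menger. By Lemma \ref{lem:tail}, it satisfies the hypothesis of Proposition \ref{pro:crit}. So $\pi^{-1}(X)$ is infraconsonant, and Lemma \ref{lem:perfect} applies.
\end{proof}

Combining Theorem \ref{th:main} with Example \ref{ex:CH}, we obtain the announced result.

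\begin{corollary}
Statement {\rm (M)} is independent of ZFC.
\end{corollary}

\begin{corollary}
In the Miller model, finite sums and countable products of separable metrizable infraconsonant spaces are infraconsonant.
\end{corollary}

\begin{proof}
Let $K_n$ be a metrizable compactification of $X_n$, with Menger remainder $Y_n$. The remainder of a finite sum is the sum of the remainders. The remainder of $\prod X_n$ in $\prod K_n$ is the union of the preimages of the $Y_n$ under the projections. Both are Menger.
\end{proof}

By Example \ref{ex:CH}, the assertion about sums fails under CH, even for two consonant summands.

\begin{thebibliography}{99}

\bibitem{AB} L. F. Aurichi and A. Bella, \emph{When is a space Menger at infinity?}, Appl. Gen. Topol. \textbf{16} (2015), 75--80.

\bibitem{BJ} T. Bartoszy\'nski and H. Judah, \emph{Set Theory: On the Structure of the Real Line}, A K Peters, 1995.

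\bibitem{BT} T. Bartoszy\'nski and B. Tsaban, \emph{Hereditary topological diagonalizations and the Menger--Hurewicz conjectures}, Proc. Amer. Math. Soc. \textbf{134} (2006), 605--615.

\bibitem{Baum} J. E. Baumgartner, \emph{Iterated forcing}, in: Surveys in Set Theory, London Math. Soc. Lecture Note Ser. \textbf{87}, 1983, 1--59.

\bibitem{BS} A. Blass and S. Shelah, \emph{There may be simple $P_{\aleph_1}$- and $P_{\aleph_2}$-points and the Rudin--Keisler ordering may be downward directed}, Ann. Pure Appl. Logic \textbf{33} (1987), 213--243.

\bibitem{Bouziad} A. Bouziad, \emph{Borel measures in consonant spaces}, Topology Appl. \textbf{70} (1996), 125--132.

\bibitem{DGL} S. Dolecki, G. H. Greco and A. Lechicki, \emph{When do the upper Kuratowski topology (homeomorphically, Scott topology) and the co-compact topology coincide?}, Trans. Amer. Math. Soc. \textbf{347} (1995), 2869--2884.

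\bibitem{DJM} S. Dolecki, F. Jordan and F. Mynard, \emph{Group topologies coarser than the Isbell topology}, Topology Appl. \textbf{158} (2011); arXiv:1002.3089.

\bibitem{DM} S. Dolecki and F. Mynard, \emph{When is the Isbell topology a group topology?}, Topology Appl. \textbf{157} (2010); arXiv:1002.2886.

\bibitem{FM} D. H. Fremlin and A. W. Miller, \emph{On some properties of Hurewicz, Menger and Rothberger}, Fund. Math. \textbf{129} (1988), 17--33.

\bibitem{HSZ} V. Haberl, P. Szewczak and L. Zdomskyy, \emph{Menger and consonant sets in the Sacks model}, arXiv:2406.05457.

\bibitem{HI} M. Henriksen and J. R. Isbell, \emph{Some properties of compactifications}, Duke Math. J. \textbf{25} (1958), 83--105.

\bibitem{Hur} W. Hurewicz, \emph{\"Uber eine Verallgemeinerung des Borelschen Theorems}, Math. Z. \textbf{24} (1926), 401--421.

\bibitem{Isbell} J. R. Isbell, \emph{Function spaces and adjoints}, Math. Scand. \textbf{36} (1975), 317--339.

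\bibitem{Jordan10} F. Jordan, \emph{Coincidence of function space topologies}, Topology Appl. \textbf{157} (2010), 336--351.

\bibitem{Jordan20} F. Jordan, \emph{Consonant spaces and topological games}, Topology Appl. \textbf{274} (2020), 107121.

\bibitem{JM} F. Jordan and F. Mynard, \emph{Core compactness and diagonality in spaces of open sets}, arXiv:1011.3574.

\bibitem{JMSS} W. Just, A. W. Miller, M. Scheepers and P. J. Szeptycki, \emph{The combinatorics of open covers II}, Topology Appl. \textbf{73} (1996), 241--266.

\bibitem{Miller} A. W. Miller, \emph{Rational perfect set forcing}, in: Axiomatic Set Theory, Contemp. Math. \textbf{31}, 1984, 143--159.

\bibitem{NS} T. Nogura and D. Shakhmatov, \emph{When does the Fell topology on a hyperspace of closed sets coincide with the meet of the upper Kuratowski and the lower Vietoris topologies?}, Topology Appl. \textbf{70} (1996), 213--243.

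\bibitem{Sch} M. Scheepers, \emph{Combinatorics of open covers I: Ramsey theory}, Topology Appl. \textbf{69} (1996), 31--62.

\bibitem{Zd} L. Zdomskyy, \emph{Products of Menger spaces in the Miller model}, Adv. Math. \textbf{335} (2018), 170--179; arXiv:1806.10385.

\end{thebibliography}

\end{document}
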